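\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\fhat{\widehat{f}}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title[Solution-free sets modulo a prime and on the circle]{A short proof of convergence for maximal densities of solution-free sets modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a finite family of integer linear forms, each in at least three variables. Candela and Sisask proved that the largest density of a subset of $\Z_p$ on which no form in $\F$ vanishes tends, as the prime $p$ grows, to the corresponding quantity for the circle $\R/\Z$. We give a short self-contained proof, which needs neither a removal lemma nor a transference of functions between the two groups. We then show that the restriction on the number of variables can be dropped.
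\end{abstract}

\maketitle

\section{Introduction}

A set of residues modulo a prime $p$ that avoids some given linear equations can be built by choosing a suitable subset of the circle $\T=\R/\Z$ and sampling it at the multiples of $1/p$. The middle third of the circle, for instance, yields a sum-free set of density about $1/3$. Motivated by a question of Ruzsa on sets of integers \cite{Ruzsa}, Candela and Sisask showed that the densities obtained in this way are asymptotically the best possible. We state their result in the following terms.

\begin{defn}
A \emph{linear form} in $t$ variables is an expression $L(x)=c_1x_1+\cdots+c_tx_t$ in which every $c_i$ is a non-zero integer. If $\F$ is a family of linear forms, a subset $A$ of an abelian group is \emph{$\F$-free} if $0\notin L(A^t)$ for each $L\in\F$. We write $d_\F(\Z_p)$ for the largest value of $|A|/p$ over $\F$-free sets $A\subset\Z_p$, and $d_\F(\T)$ for the supremum of the Lebesgue measure $\mu(D)$ over measurable $\F$-free sets $D\subset\T$.
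\end{defn}

\begin{theorem}[{\cite[Theorem 1.3]{CS}}]\label{main}
If $\F$ is a finite family of linear forms and each of them has at least three variables, then $d_\F(\Z_p)\to d_\F(\T)$ as $p\to\infty$ through the primes.
\end{theorem}

The difficulty lies in passing from $\Z_p$ to $\T$. The proof in \cite{CS}, which builds on work of Croot \cite{Croot}, moves a function from one group to the other through a Freiman isomorphism of its spectrum. It then turns the new function into a set at random, and cleans up this set with a removal lemma on $\T$, deduced from Green's removal lemma for finite groups \cite{Green}. Later work treats systems of equations \cite{CS-circle,CS-nil} and develops a limit theory for the associated solution counts \cite{Szegedy}.

Our aim is to prove Theorem \ref{main} using only Parseval's identity, the Cauchy--Schwarz inequality, the pigeonhole principle and the inner regularity of $\mu$. We replace each residue $a$ by the arc $[a/p,(a+1)/p)$. This produces an $\F$-free set provided that the forms avoid a short interval around $0$, and not just $0$ itself. We show that every $\F$-free set acquires this stronger property after a few deletions and a dilation.

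The closest earlier argument is in Ju's recent paper \cite{Ju} on sets with $A+A-2\cdot A\neq\Z_p$. Ju finds an almost-period of the representation function, applies Green's removal lemma to make the sumset miss a short progression, and then dilates and thickens into arcs. Our last step is the same. Theorem \ref{main} is not stated in \cite{Ju}, but that argument can be adapted to it, with the removal lemma remaining as the main input. Here we do without that input: one Fourier decomposition of $1_A$ supplies both the progression and the elements to be deleted.

Forms in two variables are excluded in \cite{CS} because Fourier analysis does not control them. Families consisting only of such forms were studied on $\T$ by Avila and Candela \cite{AC}. A more careful choice of arcs lets us handle all families, including those that mix the two kinds of forms; we have not found this case in the literature.

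\begin{theorem}\label{general}
The conclusion of Theorem \ref{main} holds for every finite family of linear forms.
\end{theorem}

The paper is arranged as follows. Section \ref{sumsets} proves a stability property of sums of three sets, and Section \ref{convergence} deduces Theorem \ref{main} from it. Section \ref{two}, which is not needed for Theorem \ref{main}, proves Theorem \ref{general}.

\section{Stability of triple sumsets}\label{sumsets}

The goal of this section is the following result.

\begin{proposition}\label{stable}
Let $\epsilon\in(0,1)$ and $m\in\N$, and let $p$ be a prime that is large enough in terms of $\epsilon$ and $m$. For every $A\subset\Z_p$ there is a non-zero $h\in\Z_p$ with the following property. Given any $X,Y\subset\Z_p$, one can delete at most $\epsilon p$ elements from each of $A,X,Y$ so that the remaining sets $A',X',Y'$ satisfy
\[ A'+X'+Y'+jh\subset A+X+Y\qquad\text{for all integers $|j|\leq m$.} \]
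\end{proposition}

To prove it we shall write
\begin{equation}\label{rewrite}
a+x+y+jh=(a+jh-u-v)+(x+u)+(y+v)
\end{equation}
and choose $u$ and $v$ at random, hoping that the three brackets lie in $A$, $X$ and $Y$. We need two standard lemmas, which we prove in full.

For $r\in\Z_p$ let $e_r(x)=\exp(2\pi i rx/p)$ and $\fhat(r)=\frac1p\sum_x f(x)e_r(-x)$. Then $f=\sum_r\fhat(r)e_r$, and Parseval's identity reads $\norm{f}_2^2:=\frac1p\sum_x|f(x)|^2=\sum_r|\fhat(r)|^2$. The first lemma is a bare version of Green's arithmetic regularity lemma \cite{Green}, in the three-term form found in \cite{Tao}.

\begin{lemma}\label{decomp}
For each $\eta\in(0,1)$ there is $\beta>0$ such that every function $f:\Z_p\to[0,1]$ admits a decomposition $f=f_1+f_2+f_3$ and a set $B\subset\Z_p$ with $|B|\geq\beta p$ for which
\begin{enumerate}[\upshape (i)]
\item $|f_1(x+w)-f_1(x)|\leq\eta$ for all $x\in\Z_p$ and $w\in B-B$;
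\item $\norm{f_2}_2\leq\eta$;
\item $|\widehat{f_3}(r)|\leq\eta|B|/p$ for all $r\in\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta\in(0,1]$ let $R_\delta=\{r:|\fhat(r)|\geq\delta\}$ and $g_\delta=\sum_{r\in R_\delta}\fhat(r)e_r$. Parseval's identity gives $|R_\delta|\leq\delta^{-2}$ and $\sum_{r\in R_\delta}|\fhat(r)|\leq\delta^{-1}$. Cut the unit circle into $q=\lceil 2\pi/(\eta\delta)\rceil$ equal arcs and put $\sigma(\delta)=q^{-1/\delta^2}\leq\delta$. By the pigeonhole principle there is a set $B_\delta$ of size at least $\sigma(\delta)p$ on which each $e_r$ with $r\in R_\delta$ stays in a single arc, and so varies by at most $\eta\delta$. Hence (i) holds for $g_\delta$ and $B_\delta$.

Define a decreasing sequence by $\delta_0=1$ and $\delta_{\ell+1}=\eta\sigma(\delta_\ell)$, and let $k=\lfloor\eta^{-2}\rfloor$. The functions $g_{\delta_{\ell+1}}-g_{\delta_\ell}$ for $0\leq\ell\leq k$ involve disjoint parts of the Fourier expansion of $f$, so their squared norms sum to at most $1$. Choose $\ell$ for which the norm is at most $\eta$, and take
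\[ f_1=g_{\delta_\ell},\qquad f_2=g_{\delta_{\ell+1}}-g_{\delta_\ell},\qquad f_3=f-g_{\delta_{\ell+1}},\qquad B=B_{\delta_\ell}. \]
Then $|\widehat{f_3}(r)|<\delta_{\ell+1}\leq\eta|B|/p$ for all $r$, and we may take $\beta=\delta_{k+1}$.
\end{proof}

The second lemma is the usual quantitative form of Poincar\'e recurrence. As in \cite{Green}, it serves to discard the points near which a set is sparse.

\begin{lemma}\label{recur}
Let $w=\xi-\xi'$, where $\xi,\xi'$ are independent, identically distributed random elements of $\Z_p$. Then $\sum_{x\in E}\P(x+w\in E)\geq|E|^2/p$ for every $E\subset\Z_p$.
\end{lemma}

\begin{proof}
Substituting $x=y+\xi'$ shows that the sum equals $\sum_{y\in\Z_p}\P(y+\xi\in E)^2$. Since $\sum_y\P(y+\xi\in E)=|E|$, the claim follows from Cauchy--Schwarz.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Apply Lemma \ref{decomp} to $f=1_A$ with $\eta=\epsilon^4/(6m+8)$. If $p\geq2/\beta$ then $|B|\geq2$, so we can fix a non-zero $h\in B-B$. Let $u$ and $v$ be independent, each being the difference of two independent uniformly random elements of $B$. For $a\in\Z_p$ set
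\[ \Delta(a)=(m+3)\eta+\sum_{|j|\leq m}\E\,|f_2(a+jh-u-v)|. \]
By (ii) we have $\sum_x|f_2(x)|\leq\eta p$, and therefore $\sum_a\Delta(a)\leq(3m+4)\eta p=\epsilon^4p/2$.

\emph{Step 1: a counting estimate.} We claim that for all $a\in\Z_p$, $|j|\leq m$ and $U,V\subset\Z_p$,
\begin{equation}\label{count}
\big|\P(u\in U,\ v\in V,\ a+jh-u-v\in A)-f_1(a)\P(u\in U)\P(v\in V)\big|\leq\Delta(a).
\end{equation}
The first probability is $\E\,1_U(u)1_V(v)f(a+jh-u-v)$, and we split $f$ into its three parts. Since $jh-u-v$ is a sum of at most $m+2$ elements of $B-B$, property (i) shows that $f_1$ contributes $f_1(a)\P(u\in U)\P(v\in V)$ up to an error of $(m+2)\eta$. The contribution of $f_2$ is bounded by the sum in the definition of $\Delta(a)$. That of $f_3$ equals
\[ \sum_r\widehat{f_3}(r)\,e_r(a+jh)\,\phi_U(r)\,\phi_V(r),\qquad\text{where }\phi_U(r)=\E\,1_U(u)e_r(-u). \]
No value is taken by $u$ with probability above $1/|B|$, so Parseval's identity gives $\sum_r|\phi_U(r)|^2=p\sum_{x\in U}\P(u=x)^2\leq p/|B|$, and likewise for $V$. By (iii) and Cauchy--Schwarz, $f_3$ contributes at most $\eta$ in absolute value. This proves \eqref{count}.

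\emph{Step 2: deletions from $X$ and $Y$.} Let $X'=\{x\in X:\P(x+u\in X)\geq\epsilon\}$, and define $Y'$ in the same way using $Y$ and $v$. Lemma \ref{recur} gives $|X\setminus X'|^2/p\leq\epsilon|X\setminus X'|$. Thus $|X\setminus X'|\leq\epsilon p$, and similarly $|Y\setminus Y'|\leq\epsilon p$.

\emph{Step 3: deletions from $A$.} Let $E$ be the set of $a\in A$ such that $a+x+y+jh\notin A+X+Y$ for some $x\in X'$, $y\in Y'$ and $|j|\leq m$. We take $A'=A\setminus E$, and it remains to bound $|E|$.

Given $a\in E$ and such $x,y,j$, apply \eqref{count} with $U=X-x$ and $V=Y-y$. The first probability vanishes by \eqref{rewrite}, while the other two are at least $\epsilon$. Hence $|f_1(a)|\leq\epsilon^{-2}\Delta(a)$. Applying \eqref{count} again, now with $j=0$ and $U=V=\Z_p$, we obtain
\[ \P(a-u-v\in A)\leq|f_1(a)|+\Delta(a)\leq2\epsilon^{-2}\Delta(a). \]
The variable $-u-v$ is also a difference of two independent, identically distributed variables. Since $E\subset A$, Lemma \ref{recur} yields
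\[ |E|^2/p\leq\sum_{a\in E}\P(a-u-v\in A)\leq2\epsilon^{-2}\sum_a\Delta(a)\leq\epsilon^2p, \]
so that $|E|\leq\epsilon p$.
\end{proof}

\section{Proof of convergence}\label{convergence}

From now on $s$ denotes a positive integer such that $|c_1|+\cdots+|c_t|\leq s$ for every form in $\F$, and $C=s!$. We assume that $p>s$, so that $C$ and all the coefficients are invertible in $\Z_p$. Proposition \ref{stable} has the following consequence.

\begin{corollary}\label{gap}
Let $\F$ be as in Theorem \ref{main}, let $\epsilon\in(0,1)$ and $m\in\N$, and let $p$ be large enough in terms of $\F,\epsilon,m$. If $A\subset\Z_p$ is $\F$-free, then some non-zero dilate of $A$ has a subset $A_0$ with $|A_0|\geq|A|-\epsilon p$ such that $L(A_0^t)$ is disjoint from $\{-m,\ldots,m\}\subset\Z_p$ for every $L\in\F$.
\end{corollary}

\begin{proof}
We may assume that $\F$ is non-empty. Let $h$ be given by Proposition \ref{stable} for the set $A$, with parameters $\epsilon/(3|\F|)$ and $Cm$. For $L=c_1x_1+\cdots+c_tx_t$ in $\F$, take $X=(c_2/c_1)\cdot A$ and $Y=(c_3/c_1)\cdot A$, and put
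\[ A_L=\{a\in A':(c_2/c_1)a\in X',\ (c_3/c_1)a\in Y'\}. \]
Then $|A\setminus A_L|\leq\epsilon p/|\F|$. Suppose that $L(x)=jCh$ for some $x\in A_L^t$ and $|j|\leq m$. As $jC/c_1$ is an integer of size at most $Cm$, the proposition gives
\[ x_1+(c_2/c_1)x_2+(c_3/c_1)x_3-(jC/c_1)h\in A+X+Y. \]
Multiplying by $c_1$, we find $y_1,y_2,y_3\in A$ with $L(y_1,y_2,y_3,x_4,\ldots,x_t)=L(x)-jCh=0$, which is impossible. We can therefore take $A_0=(Ch)^{-1}\cdot\bigcap_{L\in\F}A_L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\epsilon\in(0,1)$, and for $a\in\Z_p$ let $I_a$ be the arc $[a/p,(a+1)/p)$. If $\theta_i\in I_{a_i}$ for each $i$, then
\begin{equation}\label{round}
L(\theta)\text{ is within distance $s/p$ of }L(a)/p\text{ in }\T.
\end{equation}

For large $p$, apply Corollary \ref{gap} with $m=s$ to a largest $\F$-free subset of $\Z_p$, and let $D=\bigcup_{a\in A_0}I_a$. By \eqref{round}, a solution of $L(\theta)=0$ in $D$ would give $a\in A_0^t$ with $L(a)\in\{-s,\ldots,s\}$. Hence $D$ is $\F$-free, and $d_\F(\T)\geq\mu(D)\geq d_\F(\Z_p)-\epsilon$.

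For the reverse inequality we follow the idea of \cite[Remark 6.1]{CS}. By inner regularity there is a compact $\F$-free set $K\subset\T$ with $\mu(K)\geq d_\F(\T)-\epsilon$. Each of the finitely many sets $L(K^t)$ is compact and omits $0$, so for large $p$ none of them comes within $s/p$ of $0$. By \eqref{round}, the set $\{a\in\Z_p:I_a\cap K\neq\emptyset\}$ is then $\F$-free. It has at least $\mu(K)p$ elements, whence $d_\F(\Z_p)\geq d_\F(\T)-\epsilon$.
\end{proof}

\section{Forms in two variables}\label{two}

The proof above pulls $A_0$ back to $\T$ by the rounding map $\theta\mapsto\lfloor p\theta\rfloor$. Corollary \ref{gap} tolerates any bounded rounding error, and we now use this freedom to round in a way that respects two-variable equations exactly, outside a small set. A random ordering of arcs plays the part that Rokhlin towers play in \cite{AC}.

\begin{proof}[Proof of Theorem \ref{general}]
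The proof of $d_\F(\Z_p)\geq d_\F(\T)-\epsilon$ made no use of the number of variables, so only the other direction is needed. A form in one variable excludes finitely many points of $\T$, so we may assume that $\F$ contains no such form.

Fix $\epsilon\in(0,1)$. Let $Q=C^n$, let $\Lambda$ be the set of positive and negative divisors of $Q$, and let $\Lambda^\circ=\{\lambda\in\Lambda:C\mid\lambda,\ C\lambda\mid Q\}$. Comparing the ranges of the prime exponents shows that $|\Lambda^\circ|/|\Lambda|\to1$ as $n\to\infty$, and we fix $n$ making this ratio at least $1-\epsilon$. For large $p$, take a largest $\F$-free subset of $\Z_p$ and apply Corollary \ref{gap}, with $m=sQ$, to those forms in $\F$ that have at least three variables. The resulting set $A_0$ lies in a non-zero dilate of an $\F$-free set, so it is still $\F$-free.

For $\lambda\in\Lambda$ define $\psi_\lambda:\T\to\Z_p$ by
\[ \psi_\lambda(\theta)=(Q/\lambda)\lfloor p\lambda\theta\rfloor \bmod p. \]
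This does not depend on the real representative of $\theta$, and it is the residue of an integer within $Q$ of $pQ\theta$. Since $Q/\lambda$ is invertible modulo $p$, each fibre of $\psi_\lambda$ has measure $1/p$.

Cut $\T$ into $N\geq|\Lambda|^2/\epsilon$ equal arcs, and call $\theta$ \emph{separated} if the points $\lambda\theta$, $\lambda\in\Lambda$, lie in distinct arcs. For $\lambda\neq\lambda'$, the points $\lambda\theta$ and $\lambda'\theta$ share an arc only on a set of measure at most $2/N$. The separated points therefore have measure at least $1-\epsilon$. Now order the arcs uniformly at random. For separated $\theta$, let $\lambda(\theta)$ be the $\lambda\in\Lambda$ for which $\lambda\theta$ lies in the earliest arc, and write $\psi(\theta)=\psi_{\lambda(\theta)}(\theta)$. Consider the Borel set
\[ D=\{\theta\in\T:\theta\text{ is separated},\ \lambda(\theta)\in\Lambda^\circ,\ \psi(\theta)\in A_0\}. \]
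For each fixed separated $\theta$, the element $\lambda(\theta)$ is uniformly distributed on $\Lambda$. Hence
\[ \E\,\mu(D)=\frac1{|\Lambda|}\sum_{\lambda\in\Lambda^\circ}\mu\{\theta\text{ separated}:\psi_\lambda(\theta)\in A_0\}\geq\frac{|A_0|}{p}-2\epsilon\geq d_\F(\Z_p)-3\epsilon, \]
and it suffices to show that $D$ is $\F$-free for every ordering.

Suppose that $L(\theta)=0$ with $L\in\F$ and $\theta\in D^t$. Then $L(\psi(\theta_1),\ldots,\psi(\theta_t))$ is the residue of an integer within $sQ$ of a multiple of $p$. If $t\geq3$, this contradicts the choice of $A_0$.

If $t=2$, write $\lambda_i=\lambda(\theta_i)$. As $\lambda_1\in\Lambda^\circ$, the number $\lambda_1/c_1$ is an integer, and $\lambda'=-c_2\lambda_1/c_1$ divides $C\lambda_1$ and so belongs to $\Lambda$. Multiplying $c_1\theta_1+c_2\theta_2=0$ by $\lambda_1/c_1$ gives $\lambda'\theta_2=\lambda_1\theta_1$. Thus the arc containing $\lambda_2\theta_2$ comes no later than the arc containing $\lambda_1\theta_1$. By symmetry the two arcs coincide, and since $\theta_2$ is separated we get $\lambda_2=\lambda'$. Consequently $\lambda_1\theta_1=\lambda_2\theta_2$ and $c_1/\lambda_1+c_2/\lambda_2=0$, so in $\Z_p$ we have
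\[ c_1\psi(\theta_1)+c_2\psi(\theta_2)=(c_1Q/\lambda_1+c_2Q/\lambda_2)\lfloor p\lambda_1\theta_1\rfloor=0. \]
This contradicts the fact that $A_0$ is $\F$-free.
\end{proof}

\section{Concluding remarks}

Proposition \ref{stable} belongs to the same circle of ideas as Green's removal lemma. A close relative is a theorem of Matom\"aki and Shao \cite[Theorem 3.2]{MS}, extracted from Green's proof, by which all threefold sums become popular after a few deletions. Three things keep the direct proof short. Only three variables are moved, however many the form has. Only one of the three sets is decomposed, because \eqref{count} holds for arbitrary $U$ and $V$. Finally, Lemma \ref{recur} holds for any distribution of $\xi$, so no regularity or doubling property of Bohr sets is required.

The iteration in Lemma \ref{decomp} makes the threshold for $p$ in Proposition \ref{stable} a tower of height polynomial in $m/\epsilon$. We do not know whether, for fixed $\F$, the inequality $d_\F(\Z_p)\leq d_\F(\T)+\epsilon$ holds as soon as $p$ exceeds a tower of bounded height in $1/\epsilon$.

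\end{document}
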